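\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{question}[proposition]{Question}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathsf{H}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Limit shape of IMCF in Heisenberg groups]{The limit shape of the weak inverse mean curvature flow in Heisenberg groups}
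\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a local gradient estimate of Cheng--Yau type for positive $p$-harmonic functions on Heisenberg groups. It controls the vertical as well as the horizontal derivatives, and it is uniform both as $p\to1$ and in the sub-Riemannian limit. We deduce that every proper weak inverse mean curvature flow, Riemannian or sub-Riemannian, is asymptotic to an expanding Kor\'anyi sphere whose radius is determined by the $1$-capacity of the initial set. This solves a problem of Pisante and Vecchi. The results hold on all groups of Heisenberg type and, with an implicitly defined limit shape, on all M\'etivier groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A hypersurface moves by inverse mean curvature flow (IMCF) if its outward speed is the reciprocal of its mean curvature. In Euclidean space, star-shaped mean convex solutions become round after rescaling, by the theorems of Gerhardt \cite{Ge90} and Urbas \cite{Ur90}. For general initial data, Huisken and Ilmanen \cite{HI01} described the flow by the level sets of a weak solution of
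\begin{equation}\label{eq:imcf}
\Div\Big(\frac{\nabla u}{|\nabla u|}\Big)=|\nabla u|.
\end{equation}
Moser \cite{M07} obtained such solutions from positive $p$-harmonic functions $v$, by letting $p\to1$ in the equation
\begin{equation}\label{eq:p}
\Div\big(|\nabla u|^{p-2}\nabla u\big)=|\nabla u|^p,\qquad u=(1-p)\log v.
\end{equation}

The large-time shape of weak solutions is known in asymptotically flat manifolds \cite[Lemma 7.1]{HI01} and in asymptotically conical ones \cite{BFM24}. For the anisotropic flow in $\R^n$, Gao, Wei and Zhou \cite{GWZ} proved a local gradient estimate for the analogue of \eqref{eq:p} that is uniform in $p$. They used it to blow down the flow, and identified the limit as a Wulff shape. In hyperbolic space, on the other hand, the limit need not be round \cite{HW15}.

Here we carry out the programme of \cite{GWZ} on the Heisenberg group and its relatives. Let $J^1,\dots,J^q$, $q\ge1$, be skew-symmetric $d\times d$ matrices such that
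\begin{equation}\label{eq:metivier}
J_\tau:=\sum_\alpha\tau_\alpha J^\alpha\quad\text{is invertible for every }\tau\in\R^q\setminus\{0\}.
\end{equation}
The \emph{M\'etivier group} \cite{Me80} defined by these matrices is $\G=\R^d\times\R^q$ with the product
\[
(z,t)(z',t')=\Big(z+z',\ \big(t_\alpha+t'_\alpha+\tfrac12\,z\cdot J^\alpha z'\big)_\alpha\Big).
\]
It is of \emph{Heisenberg type} if $J_\tau^2=-|\tau|^2I$. If in addition $q=1$, it is the Heisenberg group $\He^n$, $d=2n$, with its standard structure. For $\varepsilon\ge0$ consider the left-invariant fields
\[
T_\alpha=\partial_{t_\alpha},\qquad X_i=\partial_{z_i}+\tfrac12\sum_{\alpha,k}z_kJ^\alpha_{ki}T_\alpha\quad(i\le d),\qquad X_{d+\alpha}=\varepsilon T_\alpha .
\]
With $m=d+q$, we write $\nabla u=\nabla_\varepsilon u=(X_1u,\dots,X_mu)$, $Tu=(T_\alpha u)_\alpha$ and $\Div\sigma=\sum_i X_i\sigma_i$. For $\varepsilon>0$ the $X_i$ form an orthonormal frame of a Riemannian metric, while $\varepsilon=0$ is the sub-Riemannian case. The dilations, the homogeneous dimension, the Kor\'anyi gauge and its balls are
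\begin{gather*}
\delta_\lambda(z,t)=(\lambda z,\lambda^2t),\qquad Q=d+2q,\qquad \rho=(|z|^4+16|t|^2)^{1/4},\\
B_R=\{\rho<R\},\qquad B_R(x_0)=x_0B_R .
\end{gather*}
By a \emph{weak IMCF starting from} a nonempty compact set $K$ we mean a continuous function $u:\G\to[0,\infty)$ that vanishes on $K$, tends to $+\infty$ at infinity, and solves \eqref{eq:imcf} in $\G\setminus K$ in the sense of Huisken and Ilmanen (see \S\ref{sec:weak}).

The sub-Riemannian flow in $\He^1$ was considered by Cui and Zhao \cite{CZ}. Global existence in $\He^n$ is due to Pisante and Vecchi.

\begin{theorem}[\cite{PV}]\label{thm:PV}
Let $0\le\varepsilon\le1$, and let $K\subset\He^n$ be a compact domain with $C^2$ boundary that satisfies a uniform interior gauge-ball condition. There is a weak IMCF $u$ starting from $K$, and $u=(Q-1)\log\rho+O(1)$ at infinity.
\end{theorem}

Pisante and Vecchi single out the asymptotic behaviour as the fundamental problem left open by this theorem. They ask whether the Riemannian and the sub-Riemannian flows converge, after dilation, to a Kor\'anyi sphere. They also ask for a local sub-Riemannian gradient estimate, and for the asymptotics of the Riemannian $p$-capacitary potentials with control as $p\to1$ \cite[\S1]{PV}. We prove the convergence and the local estimate, and we find the leading term of the potentials uniformly in $p$.

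\subsection{Local gradient estimate}

\begin{theorem}\label{thm:grad}
Let $\G$ be a M\'etivier group, $\varepsilon\ge0$ and $1<p\le p_0<\infty$. If $v$ is a positive $p$-harmonic function in $B_R(x_0)$, then $u=(1-p)\log v$ satisfies
\begin{equation}\label{eq:grad}
|\nabla_\varepsilon u|^2+|Tu|\le\frac{C}{R^2}\Big(1+\frac\varepsilon R\Big)^2\qquad\text{a.e. in }B_{R/2}(x_0),
\end{equation}
where $C$ depends only on $\G$ and $p_0$.
\end{theorem}

\begin{corollary}\label{cor:grad}
Every weak IMCF starting from $K$ satisfies \eqref{eq:grad}, with $C=C(\G)$, whenever $B_R(x_0)\cap K=\emptyset$.
\end{corollary}

The curvature of the Riemannian metric takes negative values of order $\varepsilon^{-2}$ at every point. For this reason the estimates of Cheng--Yau \cite{CY75}, Kotschwar--Ni \cite{KN09} and Wang--Zhang \cite{WZ11} give no decay as $R\to\infty$ and no information as $\varepsilon\to0$. For $\varepsilon=0$ and fixed $p$, horizontal gradient bounds are known: see \cite{BGM19} for $p=2$, and Zhong \cite{Zh} and Citti--Mukherjee \cite{CM22} for general $p$, with constants depending on $p$. The estimate in \cite{PV} is uniform in $p$ and $\varepsilon$, but it is a global bound $|\nabla_\varepsilon u|\le C$ for capacitary potentials, propagated from the boundary, and it does not survive a blow-down.

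As in \cite{KN09,GWZ}, we apply the maximum principle to the linearization of \eqref{eq:p}. The linearized operator has a drift that comes from the third derivatives of the integrand, and, following \cite{GWZ}, we want to absorb it into the Hessian term of a Bochner formula. We also couple horizontal and vertical derivatives, as is done in \cite{BG17,PV}. The obstacle is that the drift has size $|Tu|/|\nabla u|$, so its action on an ordinary cut-off function cannot be absorbed near characteristic points. Our remedy is to evaluate the cut-off function at a displaced point $\hat x$, which depends on $du(x)$. Where $|\nabla u|^2\ll|Tu|$, the displacement is $J_{Tu}^{-1}$ applied to the horizontal gradient, and the singular drift cancels.

\subsection{Asymptotic behaviour of the weak IMCF}

Let $\mathcal C(K)$ be the set of compactly supported Lipschitz functions equal to $1$ near $K$, and put
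\[
\capa_p(K)=\inf_{\chi\in\mathcal C(K)}\int_\G|\nabla_\varepsilon\chi|^p .
\]
Integrals are taken with respect to Lebesgue measure. By the coarea formula, $\capa_1(K)$ is the infimum of the perimeters of bounded neighbourhoods of $K$. Our main result is the following.

\begin{theorem}\label{thm:main}
On every M\'etivier group there is a locally Lipschitz function $U_1$ on $\G\setminus\{0\}$, with $U_1\circ\delta_\lambda=U_1+(Q-1)\log\lambda$, such that the following statements hold.
\begin{enumerate}
\item For every $\varepsilon\ge0$, every weak IMCF $u$ starting from a compact set $K$ satisfies
\begin{equation}\label{eq:main}
u(x)=U_1(x)-\log\capa_1(K)+o(1)\qquad\text{as }\rho(x)\to\infty .
\end{equation}
\item For $\varepsilon=0$, the weak solutions of \eqref{eq:imcf} on $\G\setminus\{0\}$ that tend to $-\infty$ at $0$ and to $+\infty$ at infinity are exactly the functions $U_1+c$.
\item If $\G$ is of Heisenberg type, in particular if $\G=\He^n$, then
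\[
U_1=(Q-1)\log\rho+\log|\partial B_1|_H,
\]
where $|\partial B_1|_H$ is the horizontal perimeter of the unit Kor\'anyi ball.
\end{enumerate}
\end{theorem}

In $\He^n$, therefore, the level set $\{u=s\}$, dilated by the factor $e^{-s/(Q-1)}$, converges in the Hausdorff sense as $s\to\infty$ to the Kor\'anyi sphere of radius
\[
\big(\capa_1(K)/|\partial B_1|_H\big)^{1/(Q-1)} .
\]
Since $J^1$ may be any invertible skew-symmetric matrix, part (1) also covers every left-invariant Riemannian metric on the Heisenberg group.

We deduce Theorem \ref{thm:main} from an expansion of the $p$-capacitary potential $v_p$ of $K$ whose error term does not depend on $p$. Write
\[
u_p=(1-p)\log v_p,\qquad \gamma_p(K)=(p-1)^{p-1}\capa_p(K).
\]

\begin{theorem}\label{thm:potential}
There are functions $U_p$, $1\le p\le2$, with $U_p\circ\delta_\lambda=U_p+(Q-p)\log\lambda$, a constant $C_0\ge1$, and a nondecreasing function $\omega$ with $\omega(0^+)=0$, all determined by $\G$, with the following property. If $1<p\le2$, $0\le\varepsilon\le R$, and $K\subset B_R$ is compact with $\capa_p(K)>0$, then
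\begin{equation}\label{eq:potential}
\big|u_p-U_p+\log\gamma_p(K)\big|\le\omega(R/\rho)\qquad\text{on }\{\rho\ge C_0R\}.
\end{equation}
The map $p\mapsto U_p$ is continuous for locally uniform convergence. On groups of Heisenberg type,
\begin{equation}\label{eq:explicit}
U_p=(Q-p)\log\rho+\log\Big((Q-p)^{p-1}\,Q\int_{B_1}|\nabla_0\rho|^p\Big).
\end{equation}
\end{theorem}

In \cite{HI01,BFM24,GWZ} the blow-down is identified by comparison with smooth flows and the strong maximum principle. Our blow-down solves a degenerate sub-Riemannian equation, for which we do not have these tools. We use instead a scale-invariant divergence identity for pairs of solutions. Its equality case for $p=1$ is settled with the help of the bound on $Tu$.

\begin{remark}
For fixed $p>1$, the uniqueness of $U_p$ is a statement about fundamental solutions. See \cite{KV86} for $\R^n$, \cite{BHT02} for $p=Q$, and the recent preprint \cite{Fund} on Carnot groups. No priority is claimed for that statement. The points at issue here are the case $p=1$ and the uniformity in $p$ and $\varepsilon$.
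\end{remark}

The displaced point is defined by means of \eqref{eq:metivier}, which leaves the following question.

\begin{question}
Does the weak IMCF have a unique limit shape on every Carnot group?
\end{question}

Section \ref{sec:prelim} contains the compactness, comparison and rigidity lemmas. Theorem \ref{thm:grad} and Corollary \ref{cor:grad} are proved in Section \ref{sec:grad}, and Theorems \ref{thm:potential} and \ref{thm:main} in Section \ref{sec:asym}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Vector fields and capacitary potentials}

Repeated indices are summed, and matrices carry the Frobenius norm. We extend $d\times d$ matrices by zeros to $m\times m$ matrices. The $X_i$ are divergence free, the $T_\alpha$ commute with them, and
\begin{equation}\label{eq:comm}
[X_i,X_j]=J^\alpha_{ij}T_\alpha .
\end{equation}
These commutators span the $T_\alpha$, so a function with $\nabla_0u=0$ is locally constant. We have $\rho(xy)\le C(\rho(x)+\rho(y))$, and
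\begin{equation}\label{eq:scaling}
\nabla_{\varepsilon/\lambda}(u\circ\delta_\lambda)=\lambda(\nabla_\varepsilon u)\circ\delta_\lambda .
\end{equation}

The word Lipschitz always refers to the Euclidean distance. We call $u$ \emph{admissible} if it is continuous and $\nabla_\varepsilon u\in L^\infty_{\rm loc}$; this is the local Lipschitz condition for the intrinsic distance. Admissible functions obey the usual product and chain rules. By group convolution, compactly supported ones can be used as test functions in an equation $\Div\sigma=h$ with $\sigma,h\in L^\infty_{\rm loc}$.

The $L^1$ Sobolev inequality on $\G$ (see \cite{CDG94}), applied to powers of $|\chi|$, gives
\begin{equation}\label{eq:sob}
\|\chi\|_{L^{Qp/(Q-p)}}\le C(\G)\|\nabla_0\chi\|_{L^p},\qquad 1\le p\le2,
\end{equation}
for compactly supported $\chi$; note that $Q\ge4$. For $1<p\le2$, the capacitary potential $v_p$ minimizes $\int|\nabla\chi|^p$ over the closure of $\mathcal C(K)$ in the norm $\|\nabla\cdot\|_{L^p}$. It takes values in $[0,1]$ and is $p$-harmonic off $K$. Its Euler--Lagrange equation says that
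\begin{equation}\label{eq:EL}
\int|\nabla v_p|^{p-2}\nabla v_p\cdot\nabla\chi=\capa_p(K)
\end{equation}
for all $\chi$ in that closure. Taking $\chi=\min\{v_p/s,1\}$ with $0<s\le1$ shows that this function has energy $s^{1-p}\capa_p(K)$. Hence \eqref{eq:sob} yields
\begin{equation}\label{eq:vol}
|\{v_p\ge s\}|^{1-p/Q}\le Cs^{1-p}\capa_p(K).
\end{equation}

\subsection{Weak inverse mean curvature flow}\label{sec:weak}

Following \cite{HI01,PV}, an admissible function $u$ is a \emph{weak solution} of \eqref{eq:imcf} in an open set $O$ if
\[
\int_O\big(|\nabla\varphi|-|\nabla u|+(\varphi-u)|\nabla u|\big)\ge0
\]
for every admissible $\varphi$ with $\{\varphi\ne u\}\Subset O$. To treat $p=1$ and $p>1$ together we use calibrations; compare \cite{HI01,Xu}.

\begin{definition}
Let $1\le p\le2$. An admissible function $u$ is a \emph{$p$-solution} in $O$, with \emph{calibration} $\sigma\in L^\infty_{\rm loc}(O;\R^m)$, if $\Div\sigma=|\nabla u|^p$ and $\sigma$ is a.e.\ a subgradient of $|\cdot|^p/p$ at $\nabla u$.
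\end{definition}

Thus $\sigma=|\nabla u|^{p-2}\nabla u$ if $p>1$. If $p=1$, the condition is that $|\sigma|\le1$ and $\sigma\cdot\nabla u=|\nabla u|$. In both cases
\begin{equation}\label{eq:divfree}
\Div(e^{-u}\sigma)=0 .
\end{equation}

\begin{lemma}\label{lem:calib}
The weak solutions of \eqref{eq:imcf} are exactly the $1$-solutions. If $u$ is one, then so is $\min\{u,s\}$ for every $s\in\R$.
\end{lemma}

\begin{proof}
If $\sigma$ calibrates $u$, integrate $|\nabla\varphi|\ge|\nabla u|+\sigma\cdot\nabla(\varphi-u)$. Conversely, let $u$ be a weak solution. Define a sublinear functional on $L^1(O;\R^m)$ by
\[
\mathcal N(Y)=\int_{\{\nabla u\ne0\}}\frac{\nabla u}{|\nabla u|}\cdot Y+\int_{\{\nabla u=0\}}|Y| .
\]
Taking $\varphi=u+s\psi$ and $s\downarrow0$ gives $-\int\psi|\nabla u|\le\mathcal N(\nabla\psi)$ for $\psi\in C_c^\infty(O)$. By the Hahn--Banach theorem, the functional $\nabla\psi\mapsto-\int\psi|\nabla u|$ has a linear extension to $L^1$ dominated by $\mathcal N$. The field $\sigma\in L^\infty$ representing it is a calibration. Finally, $e^{-(u-s)_+}\sigma$ calibrates $\min\{u,s\}$.
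\end{proof}

\begin{lemma}[Compactness]\label{lem:compact}
Let $u_k$ be $p_k$-solutions with parameters $\varepsilon_k$ and calibrations $\sigma_k$, defined on open sets exhausting $O$. Suppose that $p_k\to p$, $\varepsilon_k\to\varepsilon$, $u_k\to u$ locally uniformly, and $\nabla_{\varepsilon_k}u_k$ is locally uniformly bounded. Then a subsequence of $\sigma_k$ converges weakly$^*$ in $L^\infty_{\rm loc}$ to a field $\sigma$, and $u$ is a $p$-solution with calibration $\sigma$. Moreover,
\begin{equation}\label{eq:divcurl}
\sigma_k\cdot\nabla_{\varepsilon_k}w_k\overset{*}{\rightharpoonup}\sigma\cdot\nabla_\varepsilon w
\end{equation}
whenever $w_k\to w$ locally uniformly with $\nabla_{\varepsilon_k}w_k$ locally uniformly bounded.
\end{lemma}

\begin{proof}
Pass to weak$^*$ limits $\sigma$ of $\sigma_k$ and $h$ of $h_k=|\nabla u_k|^{p_k}$. Then $\Div\sigma=h$, and $h\ge|\nabla u|^p$ by convexity. For $\phi\in C_c^\infty(O)$ we may pass to the limit in
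\[
\int\phi\,\sigma_k\cdot\nabla w_k=-\int w_k(\phi h_k+\sigma_k\cdot\nabla\phi),
\]
and this gives \eqref{eq:divcurl}. In particular $h=\sigma\cdot\nabla u$. For fixed $\zeta\in\R^m$, the inequality $|\zeta|^{p_k}/p_k\ge h_k/p_k+\sigma_k\cdot(\zeta-\nabla u_k)$ now yields
\[
|\zeta|^p/p\ge|\nabla u|^p/p+\sigma\cdot(\zeta-\nabla u)\quad\text{a.e.}
\]
So $\sigma$ is a subgradient, and $h=\sigma\cdot\nabla u=|\nabla u|^p$.
\end{proof}

Let $u,u'$ be $p$-solutions in $O$ with calibrations $\sigma,\sigma'$, and put
\[
w=u'-u,\qquad\DD=(\sigma'-\sigma)\cdot\nabla w\ge0 .
\]
If $p>1$, then $\DD$ vanishes only where $\nabla w=0$. If $p=1$, then at points where $\DD=0$ we only know that
\begin{equation}\label{eq:cross}
\sigma'\cdot\nabla u=|\nabla u|,\qquad\sigma\cdot\nabla u'=|\nabla u'| .
\end{equation}
Let $\Phi,\Psi$ be continuous, piecewise $C^1$ functions with $\Phi'(s)=e^s\Psi'(s)$. Applying \eqref{eq:divfree} to both solutions gives the identity announced in the introduction:
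\begin{equation}\label{eq:identity}
\Div\big(\Phi(w)e^{-u'}\sigma'-\Psi(w)e^{-u}\sigma\big)=e^{-u}\Psi'(w)\DD .
\end{equation}
Its first consequence is the analogue of \cite[Theorem 2.2]{HI01}.

\begin{lemma}[Comparison]\label{lem:comp}
If $\{w>0\}\Subset O$, then $w\le0$.
\end{lemma}

\begin{proof}
Integrate \eqref{eq:identity} with $\Psi(s)=s_+$ and $\Phi(s)=(e^s-1)_+$. We get $\DD=0$ a.e.\ on $\{w>0\}$. For $p>1$ this means that $\nabla w_+=0$.

Let $p=1$. Test $\Div(\sigma'-\sigma)=|\nabla u'|-|\nabla u|$ with $\min\{w_+/a,1\}$ and let $a\downarrow0$, to get $\int_{\{w>0\}}(|\nabla u'|-|\nabla u|)=0$. Testing the equation of $u$ with $w_+$ and using \eqref{eq:cross}, we obtain
\[
\int w_+|\nabla u|=-\int_{\{w>0\}}\sigma\cdot\nabla w=-\int_{\{w>0\}}(|\nabla u'|-|\nabla u|)=0 .
\]
So $\nabla u$, and then $\nabla u'$, vanishes a.e.\ on $\{w>0\}$. In both cases $w_+$ has zero gradient and compact support.
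\end{proof}

\begin{lemma}[Rigidity]\label{lem:rigid}
If $u,u'$ are locally Lipschitz and $\DD=0$ a.e., then $w$ is locally constant.
\end{lemma}

\begin{proof}
Only $p=1$ needs proof. Let $Y$ be any field with $|Y|\le1$, $Y\cdot\nabla u=|\nabla u|$ and $\Div Y=h\in L^\infty_{\rm loc}$. Fix $j$ and $\phi\in C_c^\infty(O)$. Let $\Xi_s$ be the flow of $V=\phi X_j$, and set $u^s=u\circ\Xi_s$. Since $u$ is Lipschitz in the Euclidean sense,
\[
X_iu^s=\big(X_iu+s[X_i,V]u\big)\circ\Xi_s+O(s^2)\quad\text{in }L^\infty .
\]
Testing $\Div Y=h$ with $u^s-u$ therefore gives
\begin{align*}
0&\le\int\big(|\nabla u|\circ\Xi_s-|\nabla u|\big)+s\int Y_i\,([X_i,V]u)\circ\Xi_s+\int h(u^s-u)+O(s^2)\\
&=s\int\big(-|\nabla u|X_j\phi+Y_i[X_i,V]u+h\,Vu\big)+o(s).
\end{align*}
As $s$ can have either sign,
\[
\int\Big(-|\nabla u|X_j\phi+(Y\cdot\nabla\phi)X_ju+\phi\,Y_i[X_i,X_j]u+\phi\,hX_ju\Big)=0 .
\]
By \eqref{eq:cross} this applies to $Y=\sigma$ and to $Y=\sigma'$, and $\sigma=\sigma'$ a.e.\ on $\{\nabla u\ne0\}$. When we subtract the two identities, all derivatives of $\phi$ disappear. Hence
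\[
(\sigma'-\sigma)_i[X_i,X_j]u+\big(|\nabla u'|-|\nabla u|\big)X_ju=0\quad\text{a.e., for every }j .
\]
It follows that $|\nabla u'|=|\nabla u|$ a.e.\ on $\{\nabla u\ne0\}$, and there $\nabla u'=|\nabla u'|\sigma'=|\nabla u|\sigma=\nabla u$. By symmetry the same holds on $\{\nabla u'\ne0\}$. Thus $\nabla w=0$ a.e.
\end{proof}

\section{Local gradient estimate of $p$-harmonic functions}\label{sec:grad}

Until Step 4 below we assume $\varepsilon>0$. Then $u$ is $C^1$, and it is smooth where $\nabla u\ne0$, by \cite{To84} and Schauder theory. We compute on that set. Constants $c,C>0$ depend only on $\G$ and $p_0$. Put
\begin{gather*}
\xi=\nabla u,\quad W=|\xi|,\quad f=W^2,\quad\nu=\xi/W,\quad\tau=Tu,\quad\HH_{ij}=X_iX_ju,\\
\Pi=I-\nu\otimes\nu,\qquad A=\Pi+(p-1)\nu\otimes\nu,\qquad|\nabla\varphi|_A^2=A_{ij}X_i\varphi\cdot X_j\varphi ,
\end{gather*}
where $\varphi$ may be vector or matrix valued. By \eqref{eq:comm},
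\begin{equation}\label{eq:skew}
\HH-\HH^{\top}=J_\tau,\qquad X_i\xi=(\HH-J_\tau)e_i,\qquad\nabla W=\HH\nu .
\end{equation}
Equation \eqref{eq:p} reads $A_{ij}\HH_{ij}=f$. Its linearization is
\[
\LL\varphi=A_{ij}X_iX_j\varphi+\beta\cdot\nabla\varphi,\qquad\beta=b-2\xi,\qquad b=\frac{p-2}{W}\,\Pi(\HH+\HH^{\top})\nu .
\]
The Hessian term in the Bochner formula is
\[
\BB=|\HH A^{1/2}|^2=|\HH\Pi|^2+(p-1)|\HH\nu|^2 .
\]

\begin{lemma}\label{lem:bochner}
We have $\LL\tau=0$ and
\begin{align}
\LL\xi&=-2A_{ij}(X_jJ_\tau)e_i-J_\tau\beta,\label{eq:Lxi}\\
\LL f&=2\BB+4\,J^\alpha\xi\cdot\nabla\tau_\alpha .\label{eq:Lf}
\end{align}
In particular $|\LL f-2\BB|\le CW|\nabla\tau|_A$.
\end{lemma}

\begin{proof}
Applying $T_\alpha$ to the equation gives $\LL\tau_\alpha=0$. Applying $X_l$ gives $A_{ij}X_lX_iX_ju+\beta_kX_lX_ku=0$. This is \eqref{eq:Lxi}, because
\[
X_lX_ku=X_k\xi_l+(J_\tau)_{lk},\qquad X_lX_iX_ju=X_iX_j\xi_l+X_i(J_\tau)_{lj}+X_j(J_\tau)_{li}.
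\]
Since $J^\alpha\xi\perp\xi$, we have $AJ^\alpha\xi=\Pi J^\alpha\xi=J^\alpha\xi$. Therefore
\[
\tfrac12\LL f=|\nabla\xi|_A^2+\xi\cdot\LL\xi=|\HH|^2+(p-2)|\HH^{\top}\nu|^2+2J^\alpha\xi\cdot\nabla\tau_\alpha+J_\tau\xi\cdot b .
\]
By \eqref{eq:skew}, $J_\tau\xi\cdot b=(p-2)(|\HH\nu|^2-|\HH^{\top}\nu|^2)$, and \eqref{eq:Lf} follows. The last assertion holds because \eqref{eq:Lf} involves only $\Pi\nabla\tau_\alpha$.
\end{proof}

\begin{lemma}\label{lem:alg}
The following inequalities hold:
\begin{gather}
f^2\le C\BB,\qquad|\tau|^2\le C\big(\BB+|\nabla W|_A^2\big),\qquad\varepsilon|\tau|^2\le CW\sqrt\BB,\label{eq:alg1}\\
W|b|\le C\big(\sqrt\BB+|\tau|\big),\qquad W|b_{d+\alpha}|\le C\sqrt\BB .\label{eq:alg2}
\end{gather}
If $d>2$, then also $|\tau|^2\le C\BB$.
\end{lemma}

\begin{proof}
First, $f=\tr(\HH A)\le\sqrt\BB\,|A^{1/2}|$. Next, \eqref{eq:skew} gives
\[
|\Pi J_\tau\Pi|\le2\sqrt\BB,\qquad J_\tau\nu=\Pi\nabla W-\Pi\HH^{\top}\nu,\qquad\text{where }|\Pi\HH^{\top}\nu|\le\sqrt\BB .
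\]
As $c|\tau|^2\le|J_\tau|^2=|\Pi J_\tau\Pi|^2+2|J_\tau\nu|^2$, the second inequality follows. The singular values of a skew-symmetric matrix come in pairs, and the last $q$ components of $\nu$ are $\varepsilon\tau/W$. Hence $2|J_\tau\nu|^2\le|J_\tau|^2(1-\varepsilon^2|\tau|^2/W^2)$. This gives $|\Pi J_\tau\Pi|\ge\varepsilon|\tau||J_\tau|/W$ and the third inequality.

For \eqref{eq:alg2}, write $Wb=(p-2)(2\Pi\HH^{\top}\nu+J_\tau\nu)$ and note that the last $q$ components of $J_\tau\nu$ vanish. Finally, for $\tau\neq0$ the rank of $\Pi J_\tau\Pi$ is at least $d-2$. If $d>2$, compactness gives $|\Pi J_\tau\Pi|\ge c|\tau|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grad}]
With constants $k\ge1$ and $0<\mu\le1$ to be fixed in Step 1, define
\[
M=(f^2+k^2|\tau|^2)^{1/2},\qquad P=M+\mu f,\qquad\EE=\BB+f+|\nabla f|_A^2+|\nabla\tau|_A^2>0 .
\]
Steps 1 and 2 are pointwise computations, valid for every $\varepsilon>0$. In them we work at the origin and assume that $M=1$ there.

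\medskip
\textbf{Step 1. A differential inequality for $P$.} By Lemma \ref{lem:bochner} and $f^{3/2}\le C(f\BB)^{1/2}$,
\begin{align*}
\LL M+|\nabla M|_A^2=\tfrac12\LL(M^2)&\ge2f\BB-Cf^{3/2}|\nabla\tau|_A+|\nabla f|_A^2+k^2|\nabla\tau|_A^2\\
&\ge f\BB+|\nabla f|_A^2+(k^2-C)|\nabla\tau|_A^2 ,
\end{align*}
with $C$ independent of $k$. Fix $k^2=C+1$. By \eqref{eq:alg1} we have $1=M^2\le C(\BB+|\nabla W|_A^2)$, and multiplication by $f$ gives $f\le C(f\BB+|\nabla f|_A^2)$. Hence
\[
\LL M+|\nabla M|_A^2\ge c\big(f+|\nabla f|_A^2+|\nabla\tau|_A^2\big).
\]
We also have
\[
\mu\LL f\ge2\mu\BB-C\mu\big(f+|\nabla\tau|_A^2\big),\qquad|\nabla M|_A^2\le2|\nabla P|_A^2+2\mu^2|\nabla f|_A^2 .
\]
Fixing $\mu$ small, we conclude that
\begin{equation}\label{eq:LP}
\LL P+2|\nabla P|_A^2\ge c\,\EE .
\end{equation}

\medskip
\textbf{Step 2. The displaced point.} Let $\theta=\theta_0(f/M)$, where $\theta_0:\R\to[0,1]$ is smooth, vanishes on $(-\infty,\frac14]$ and equals $1$ on $[\frac12,\infty)$. Let $E$ be the projection of $\R^m$ onto $\R^d$. Put
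\[
S=(1-\theta)J_\tau^{-1},\qquad\text{so that}\qquad SJ_\tau=(1-\theta)E .
\]
The inverse is taken on $\R^d$, and $S=0$ near $\tau=0$. So $S$ is a smooth function of $(f,\tau)\neq0$, $f\ge0$, homogeneous of degree $-1$. For $x=(z,t)$ define $\hat x=(\hat z,\hat t\,)=x\,(S\xi,0)$, that is,
\[
\hat z=z+S\xi,\qquad\hat t_\alpha=t_\alpha+\tfrac12\,z\cdot V^\alpha,\qquad V^\alpha=J^\alpha S\xi .
\]
We claim that $y=\big(\hat z,\ \hat t/(1+\varepsilon)\big)$ satisfies
\begin{equation}\label{eq:y}
|\nabla y|_A^2+|\LL y|\le C\EE .
\end{equation}

Since $M=1$, we have $W,|\tau|\le1$ and $|S|\le C$, and $W|\beta|\le C(\sqrt\BB+1)$ by \eqref{eq:alg2}. Lemma \ref{lem:bochner} gives $|\LL f|\le C\EE$ and $\LL\tau=0$. So by the chain rule
\begin{equation}\label{eq:S}
|\nabla S|_A^2+|\nabla\theta|_A^2+|\LL S|\le C\EE .
\end{equation}

\emph{Horizontal components.} From \eqref{eq:skew},
\[
X_i\hat z=\theta Ee_i+S\HH e_i+(X_iS)\xi .
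\]
From $\LL z=E\beta$, \eqref{eq:skew} and \eqref{eq:Lxi},
\begin{align*}
\LL\hat z&=E\beta+S\LL\xi+2A_{ij}(X_jS)(\HH-J_\tau)e_i+(\LL S)\xi\\
&=(E-SJ_\tau)\beta-2A_{ij}X_j(SJ_\tau)e_i+2A_{ij}(X_jS)\HH e_i+(\LL S)\xi\\
&=\theta E\beta+2EA\nabla\theta+2A_{ij}(X_jS)\HH e_i+(\LL S)\xi .
\end{align*}
The terms containing $\theta$ vanish unless $f\ge\frac14$. In that case $\EE\ge\frac14$, and $|\beta|+|A\nabla\theta|\le C(\sqrt\EE+1)\le C\EE$. The other terms are controlled by \eqref{eq:S} and $|\HH A^{1/2}|^2=\BB$. This proves \eqref{eq:y} for $\hat z$.

\emph{Vertical components.} The matrix $X_iX_jt_\alpha=\frac12J^\alpha_{ij}$ is skew-symmetric. At the origin we thus find
\begin{equation}\label{eq:that}
\nabla\hat t_\alpha=\varepsilon e_{d+\alpha}+\tfrac12V^\alpha,\qquad
\LL\hat t_\alpha=\varepsilon\beta_{d+\alpha}+\underbrace{\tfrac12\beta\cdot V^\alpha+A_{ij}X_iV^\alpha_j}_{=:\,I_\alpha}.
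\end{equation}
We have
\[
\frac{\varepsilon}{1+\varepsilon}\le CW\min\{1,\sqrt\BB\}.
\]
Indeed, if $f\ge\frac14$, then $W$ and $\BB$ are bounded below. If $f<\frac14$, then $|\tau|\ge c$, and we use $\varepsilon|\tau|\le W$ and the third inequality in \eqref{eq:alg1}. Together with $|V^\alpha|\le CW$ and \eqref{eq:alg2}, this gives
\begin{equation}\label{eq:that2}
\frac{|\nabla\hat t_\alpha|_A^2}{(1+\varepsilon)^2}\le Cf,\qquad\frac{\varepsilon|\beta_{d+\alpha}|}{1+\varepsilon}\le C(\BB+f).
\end{equation}

It remains to bound $I_\alpha$. By \eqref{eq:skew} and \eqref{eq:S}, we always have $|I_\alpha|\le C(\sqrt\EE+1)$. If $d>2$ or $f\ge\frac14$, then $\EE\ge c$ by Lemma \ref{lem:alg}, and so $|I_\alpha|\le C\EE$. Otherwise $f<\frac14$ and $d=2$, which forces $q=1$. Then $\theta=0$ near the origin, and there
\[
V^1=\frac{E\xi}{\tau}=\frac\xi\tau-\varepsilon e_3 .
\]
Using $b\perp\xi$ and the equation $A_{ij}\HH_{ij}=f$, we compute
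\[
I_1=\Big(-\frac f\tau-\frac\varepsilon2\beta_3\Big)+\Big(\frac f\tau-\frac{A\xi\cdot\nabla\tau}{\tau^2}\Big)=-\frac\varepsilon2\beta_3-\frac{A\xi\cdot\nabla\tau}{\tau^2}.
\]
The first term is covered by \eqref{eq:that2}, and the second is at most $CW|\nabla\tau|_A\le C\EE$ in absolute value. This proves \eqref{eq:y}.

\medskip
\textbf{Step 3. The maximum principle.} We now drop the normalization $M=1$. By left translation and \eqref{eq:scaling}, we may assume that $x_0=0$ and $R=1$. Fix $\eta\in C_c^\infty(B_{2/3})$ with $0\le\eta\le1$ and $\eta=1$ on $B_{3/5}$. Since $|S\xi|\le CM^{-1/2}$, there is a constant $M_0\ge1$ such that, whenever $M(x)\ge M_0$,
\[
\eta(\hat x)=1\ \text{ if }\rho(x)\le\tfrac12,\qquad\eta(\hat x)=0\ \text{ if }\rho(x)=\tfrac34 .
\]
It suffices to bound the continuous function $\Theta=\eta(\hat x)^2P$ by $C(1+\varepsilon)^2$ on the compact set $\overline B_{3/4}\cap\{M\ge M_0\}$. We may assume that this set is nonempty and that $\max\Theta>2M_0$. As $P\le2M$, the maximum is then attained at an interior point $x_1$, near which $u$ is smooth.

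Let $\lambda=M(x_1)^{1/2}\ge1$, and replace $u$ by $u(x_1\delta_{1/\lambda}(\cdot))$. The new function solves \eqref{eq:p} with parameter $\lambda\varepsilon$ and has $M=1$ at the origin. The construction of the displaced point commutes with this change of variables. So, with $y=(y',y'')$ as in Step 2, the function $\log P+\psi(y)$ has a local maximum at the origin, where
\[
\psi(y',y'')=2\log\eta\Big(x_1\,\big(\lambda^{-1}y',\ (1+\lambda\varepsilon)\lambda^{-2}y''\big)\Big).
\]
Left translation by $x_1$ is an affine map with bounded linear part. Hence, at the point $y(0)$,
\[
|D\psi|\le C\kappa,\qquad|D^2\psi|\le C\kappa^2,\qquad\kappa:=\frac{1+\varepsilon}{\lambda\,\eta(\hat x_1)} .
\]
At the maximum we have $1\le P\le2$ and
\[
\nabla P=-P\,\nabla(\psi(y)),\qquad\LL P\le P\big(|\nabla(\psi(y))|_A^2-\LL(\psi(y))\big).
\]
Now \eqref{eq:LP} and \eqref{eq:y} give $c\,\EE\le C(\kappa+\kappa^2)\EE$. Since $\EE>0$, it follows that $\kappa\ge c$. Therefore
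\[
\max\Theta\le2\lambda^2\eta(\hat x_1)^2\le C(1+\varepsilon)^2 .
\]

\medskip
\textbf{Step 4. The case $\varepsilon=0$.} Again let $x_0=0$ and $R=1$. Fix $a>0$ and $\frac12<r<1$. Group convolution gives functions $g_j\ge a$, smooth on $\overline B_r$, with $g_j\to v+a$ and $\nabla_0g_j\to\nabla_0v$ in $L^p(B_r)$. Choose $\varepsilon_j\downarrow0$ with $\varepsilon_j\|Tg_j\|_{L^p(B_r)}\to0$. Let $h_j\ge a$ minimize $\int_{B_r}|\nabla_{\varepsilon_j}h|^p$ among functions with boundary values $g_j$. Then
\[
\limsup_j\int_{B_r}|\nabla_0h_j|^p\le\int_{B_r}|\nabla_0v|^p .
\]
By the Poincar\'e inequality for $h_j-g_j$, the sequence $h_j$ is bounded in the horizontal Sobolev space. Each weak limit has the boundary values of $v+a$ and no larger energy, so it equals $v+a$ by strict convexity. By Step 3,
\[
(p-1)|\nabla_0h_j|\le Ch_j,\qquad(p-1)|Th_j|\le Ch_j\qquad\text{in }B_{r/2}.
\]
These inequalities pass to the limit in the sense of distributions. Letting $a\to0$ and $r\to1$ completes the proof.
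\end{proof}

From now on $p\le2$. We next apply the estimate to capacitary potentials. The lower bound via \eqref{eq:vol} and the gauge barrier used below are modelled on \cite{PV}. In terms of $\sigma_p=|\nabla u_p|^{p-2}\nabla u_p$, identity \eqref{eq:EL} reads
\begin{equation}\label{eq:flux}
-\int e^{-u_p}\sigma_p\cdot\nabla\chi=\gamma_p(K)
\end{equation}
for every $\chi\in\mathcal C(K)$ whose gradient is supported in $\{v_p>0\}$.

\begin{lemma}\label{lem:bounds}
There are constants $C_0,C_1\ge1$, depending only on $\G$, such that under the hypotheses of Theorem \ref{thm:potential}
\begin{equation}\label{eq:bounds}
\rho|\nabla_\varepsilon u_p|+\rho^2|Tu_p|+\big|u_p-(Q-p)\log\rho+\log\gamma_p(K)\big|\le C_1
\end{equation}
a.e.\ on $\{\rho\ge C_0R\}$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:grad} to $v_p+a$ and let $a\to0$. We see that on the connected set $\{\rho>R\}$ the function $v_p$ is either positive or identically zero, and \eqref{eq:EL} excludes the second case.

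If $C_0$ is large and $\rho(x)\ge C_0R$, then a ball $B_{c\rho(x)}(x)$ misses $K$ and has radius at least $\varepsilon$. This gives the derivative bounds. They imply that the oscillation of $u_p$ on the annulus $\{r\le\rho\le2r\}$, where $r=\rho(x)$, is at most $C$. Taking for $s$ in \eqref{eq:vol} the minimum of $v_p$ on this annulus, we get
\[
r^{Q-p}\le Ce^{u_p(x)}\capa_p(K).
\]
Taking in \eqref{eq:flux} a function $\chi$ whose gradient is supported in the annulus and bounded by $C/r$, we get
\[
\gamma_p(K)\le Ce^{-u_p(x)}r^{Q-p}.
\]
Since $\frac12\le(p-1)^{p-1}\le1$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:approx}
Fix $\varepsilon\ge0$ and a nonempty compact set $K$.
\begin{enumerate}
\item Suppose that $K$ is a union of closed gauge balls of a fixed radius. Then along a sequence $p\to1$ the functions $u_p$ converge, locally uniformly off $K$, to a weak IMCF starting from $K$, and $\gamma_p(K)\to\capa_1(K)$.
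\item Suppose that $u$ is a weak IMCF starting from $K$. Let $K_j\supset K$ be a finite union of closed gauge balls of radius $1/j$ with centres in $K$, and let $u^{(j)}$ be the flow from $K_j$ given by {\rm(1)}. Then $u^{(j)}\to u$ uniformly on $\G$, and $\capa_1(K_j)\to\capa_1(K)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $r$ be the radius and $N=\rho^4$. In this paragraph constants may also depend on $\varepsilon/r$. On $\{\rho\ge r\}$, condition \eqref{eq:metivier} gives
\[
|\nabla N|^2=16|z|^6+256|J_tz|^2+1024\,\varepsilon^2|t|^2\ge cN(|z|^2+\varepsilon^2).
\]
The symmetric part of $(X_iX_jN)$ is $O(|z|^2+\varepsilon^2)$, because that of $(X_iX_jt_\alpha)$ vanishes. So for a large $\Lambda$ independent of $p$, the function $g=\Lambda\log(N/r^4)$ satisfies
\[
\Div\big(|\nabla g|^{p-2}\nabla g\big)\le|\nabla g|^p\qquad\text{in }\{\rho>r,\ z\ne0\}.
\]
The inequality holds weakly across $\{z=0\}$, since this set has codimension at least two and the field is locally bounded. Thus $e^{-g/(p-1)}$ is $p$-subharmonic outside $\overline B_r$, is at most $1$ there, and tends to $0$ at infinity. By the comparison principle for the $p$-Laplacian,
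\begin{equation}\label{eq:barrier}
0\le u_p(x)\le g(x_1^{-1}x)\qquad\text{for }x\notin K,\text{ whenever }\overline B_r(x_1)\subset K .
\end{equation}

The numbers $\gamma_p(K)$ are bounded, and by \eqref{eq:sob} they are bounded away from zero. By \eqref{eq:barrier}, Theorem \ref{thm:grad} and Lemma \ref{lem:compact}, there is a sequence $p\to1$ along which $\gamma_p(K)\to\gamma>0$ and $u_p$ converges to a locally Lipschitz $1$-solution $u$ on $\G\setminus K$, with a calibration $\sigma$. By \eqref{eq:barrier}, $u$ extends continuously by zero to $K$. By \eqref{eq:bounds}, it tends to $+\infty$ at infinity. So $u$ is a weak IMCF starting from $K$.

Passing to the limit in \eqref{eq:flux} gives $-\int e^{-u}\sigma\cdot\nabla\chi=\gamma$ for all $\chi\in\mathcal C(K)$. Hence $\gamma\le\capa_1(K)$. Now take $\chi=h(u)$, where $h$ is smooth and nonincreasing, $h=1$ near $0$ and $h=0$ on $[a,\infty)$. Then $-\sigma\cdot\nabla\chi=|\nabla\chi|$, so $\capa_1(K)\le e^a\gamma$. Let $a\downarrow0$.

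(2) The sets $K_j$ eventually lie in any given neighbourhood of $K$. So the capacities converge, and $a_j:=\max_{K_j}u\to0$. For $s,a>0$, each of the functions
\[
\min\{u^{(j)},s\}-u-a,\qquad\min\{u,s\}-u^{(j)}-a_j-a
\]
is negative near $K_j$ and near infinity. By Lemmas \ref{lem:calib} and \ref{lem:comp}, applied in $\G\setminus K_j$, both are nonpositive. Therefore $u-a_j\le u^{(j)}\le u$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:grad}]
Let $r<R$. For large $j$, the ball $B_r(x_0)$ misses $K_j$, so Theorem \ref{thm:grad} applies in it to the capacitary potentials of $K_j$. The estimate is preserved under locally uniform convergence. By Proposition \ref{prop:approx} we may let $p\to1$, then $j\to\infty$, and finally $r\to R$.
\end{proof}

\section{Asymptotic behaviour of the weak IMCF}\label{sec:asym}

For $1\le p\le2$, let $\mathcal S_p$ be the set of $p$-solutions $u$ on $\G\setminus\{0\}$, with $\varepsilon=0$, such that
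\begin{equation}\label{eq:class1}
\rho|\nabla_0u|+\rho^2|Tu|+|u-(Q-p)\log\rho|\quad\text{is essentially bounded}
\end{equation}
and such that, for some calibration $\sigma$,
\begin{equation}\label{eq:class2}
-\int e^{-u}\sigma\cdot\nabla_0\chi=1\qquad\text{for all }\chi\in\mathcal C(\{0\}).
\end{equation}
This class and the bound in \eqref{eq:class1} are preserved by the rescalings
\[
u^\lambda=u\circ\delta_\lambda-(Q-p)\log\lambda,\qquad\sigma^\lambda=\lambda^{p-1}\sigma\circ\delta_\lambda .
\]

\begin{proof}[Proof of Theorem \ref{thm:potential}]
Take $C_0$ from Lemma \ref{lem:bounds}.

\medskip
\textbf{Step 1. Blow-down limits belong to $\mathcal S_p$.} Consider any sequence of data $(p_k,\varepsilon_k,K_k,R_k)$ as in the theorem with $p_k\to p\in[1,2]$, and let $\lambda_k/R_k\to\infty$. Write $u_k$ for the function $u_{p_k}$ associated with these data, and set
\begin{equation}\label{eq:blowdown}
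\tilde u_k=u_k\circ\delta_{\lambda_k}-(Q-p_k)\log\lambda_k+\log\gamma_{p_k}(K_k).
\end{equation}
By \eqref{eq:scaling}, these are $p_k$-solutions with parameters $\varepsilon_k/\lambda_k\to0$, on sets exhausting $\G\setminus\{0\}$. By \eqref{eq:bounds}, they are locally uniformly bounded and locally uniformly Lipschitz. Identity \eqref{eq:flux} for $\tilde u_k$ has right-hand side $1$. By the Arzel\`a--Ascoli theorem and Lemma \ref{lem:compact}, a subsequence converges locally uniformly to an element of $\mathcal S_p$, for which the quantity in \eqref{eq:class1} is at most $C_1$. In particular $\mathcal S_p\ne\emptyset$ for every $p\in[1,2]$.

\medskip
\textbf{Step 2. The class $\mathcal S_p$ has only one element.} Let $u,u'\in\mathcal S_p$, with calibrations $\sigma,\sigma'$ satisfying \eqref{eq:class2}. Define $w$ and $\DD$ as in \S\ref{sec:weak}. With $\Psi(s)=s$ and $\Phi(s)=e^s$, identity \eqref{eq:identity} becomes
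\[
\Div\big(e^{-u}(\sigma'-w\sigma)\big)=e^{-u}\DD .
\]
By \eqref{eq:class1}, the field on the left is bounded by a multiple of $\rho^{1-Q}$. Test the identity with a cut-off function that equals $1$ on $\{r\le\rho\le1/r\}$, vanishes outside $\{r/2\le\rho\le2/r\}$, and has horizontal gradient $O(1/\rho)$. The resulting bound does not depend on $r$, so
\begin{equation}\label{eq:finite}
\int_{\G\setminus\{0\}}e^{-u}\DD<\infty .
\end{equation}

Let $\lambda_k\to0$ or $\lambda_k\to\infty$. Along a subsequence, $u^{\lambda_k}$ and $(u')^{\lambda_k}$ converge locally uniformly to elements $\bar u$ and $\bar u'$ of $\mathcal S_p$, and the calibrations converge weakly$^*$. Let $\DD_k$ and $\bar\DD$ be the quantity $\DD$ for the rescaled pair and for the limit pair. For compact $\Omega\subset\G\setminus\{0\}$, \eqref{eq:finite} gives
\[
\int_\Omega e^{-u^{\lambda_k}}\DD_k=\int_{\delta_{\lambda_k}\Omega}e^{-u}\DD\longrightarrow0 .
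\]
Hence $\bar\DD=0$ by \eqref{eq:divcurl}. The limits are locally Lipschitz by \eqref{eq:class1}, so Lemma \ref{lem:rigid} gives $\bar u'=\bar u+c$ for a constant $c$.

Apply \eqref{eq:class2} to both limits with $\chi=h(\bar u)$, where $h$ is smooth, equal to $1$ near $-\infty$ and to $0$ near $+\infty$. This yields
\[
-\int e^{-\bar u}h'(\bar u)|\nabla_0\bar u|^p=1=-e^{-c}\int e^{-\bar u}h'(\bar u)|\nabla_0\bar u|^p ,
\]
so $c=0$. The sequence $\lambda_k$ was arbitrary, and therefore $w\to0$ uniformly both as $\rho\to0$ and as $\rho\to\infty$. Lemma \ref{lem:comp} now gives $|w|\le a$ for every $a>0$. Thus $u=u'$.

\medskip
\textbf{Step 3. Conclusion.} Let $U_p$ be the unique element of $\mathcal S_p$. Since $U_p^\lambda\in\mathcal S_p$, it has the stated homogeneity. By Step 1, the bound \eqref{eq:class1} for $U_p$ is uniform in $p$. Lemma \ref{lem:compact} and uniqueness then show that $p\mapsto U_p$ is continuous.

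For $0<s\le1/C_0$, let $\omega(s)$ be the supremum of the left side of \eqref{eq:potential} over all permitted data and all points with $\rho\ge R/s$. Then $\omega$ is nondecreasing and $\omega\le2C_1$. Suppose that $\omega(0^+)>0$. Then there are data as in Step 1 and points $x_k$ with $\rho(x_k)=1$ such that $|\tilde u_k(x_k)-U_{p_k}(x_k)|$ stays bounded away from zero. But along a subsequence both $\tilde u_k$ and $U_{p_k}$ converge to $U_p$ uniformly on $\{\rho=1\}$. This contradiction proves \eqref{eq:potential}.

If $\G$ is of Heisenberg type and $1<p\le2$, then $\rho^{(p-Q)/(p-1)}$ is $p$-harmonic on $\G\setminus\{0\}$ for $\varepsilon=0$, by a theorem of Capogna, Danielli and Garofalo \cite{CDG96}. So $(Q-p)\log\rho$ is a $p$-solution satisfying \eqref{eq:class1}. Since $|\nabla_0\rho|$ is invariant under dilations, the left side of \eqref{eq:class2} for this solution and $\chi=h(\rho)$ is
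\[
-(Q-p)^{p-1}\int\rho^{1-Q}h'(\rho)|\nabla_0\rho|^p=(Q-p)^{p-1}\,Q\int_{B_1}|\nabla_0\rho|^p .
\]
By \eqref{eq:divfree}, it has the same value for every $\chi\in\mathcal C(\{0\})$. This gives \eqref{eq:explicit} for $p>1$, and the case $p=1$ follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u$ be a weak IMCF starting from $K$, and let $R\ge\varepsilon$ be such that $K\subset B_R$. The sets $K_j$ of Proposition \ref{prop:approx} lie in $B_R$ for large $j$. Apply \eqref{eq:potential} to $K_j$. Since $\omega$ depends neither on $p$ nor on $j$, we may let $p\to1$ and then $j\to\infty$. We find that $\capa_1(K)>0$ and
\begin{equation}\label{eq:final}
\big|u-U_1+\log\capa_1(K)\big|\le\omega(R/\rho)\qquad\text{on }\{\rho\ge C_0R\}.
\end{equation}
This proves (1). Part (3) is \eqref{eq:explicit} for $p=1$, because the coarea formula gives $Q\int_{B_1}|\nabla_0\rho|=|\partial B_1|_H$.

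The functions $U_1+c$ are weak solutions of the kind described in (2). Conversely, let $u$ be such a solution. For each $s\in\R$, the function $(u-s)_+$ is a weak IMCF starting from the compact set $K^s=\{u\le s\}\cup\{0\}$. We have $K^s\subset B_{R_s}$ with $R_s\to0$ as $s\to-\infty$. Fix two points $x,x'\ne0$. For $s$ sufficiently negative, \eqref{eq:final} gives
\[
\big|(u-U_1)(x)-(u-U_1)(x')\big|\le\omega\big(R_s/\rho(x)\big)+\omega\big(R_s/\rho(x')\big).
\]
Letting $s\to-\infty$ shows that $u-U_1$ is constant.
\end{proof}

\end{document}
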